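\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\gL}{\mathbf{L}}
\newcommand{\gX}{\mathbf{X}}
\newcommand{\neut}{\operatorname{neut}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exmp}[lem]{Example}

\begin{document}

\begin{center}
{\huge\bf Limits of Lyapunov functions.}\\[.3cm]
-----
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
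\end{center}

\begin{small}
\textbf{Abstract.}
For an arbitrary closed cone field on a possibly noncompact manifold, we determine which functions are uniform limits of smooth Lyapunov functions. They are the causal functions which respect the stable relation at their stably recurrent neutral points. We also determine the closure of the set of temporal functions in the Whitney topology, and answer a question of Bernard and Suhr on completely uniform temporal functions.

\begin{center}
-----
\end{center}

\textbf{R\'esum\'e.}
Pour un champ de c\^ones ferm\'e quelconque, nous d\'eterminons les limites uniformes de fonctions de Lyapunov lisses, sans hypoth\`ese de compacit\'e. Nous d\'eterminons aussi l'adh\'erence des fonctions temporales pour la topologie de Whitney, et r\'epondons \`a une question de Bernard et Suhr.
\end{small}

\section{Definitions and Results}

The smoothing of functions which increase along a family of curves was studied for flows by Wilson \cite{Wi} and by Fathi and Pageault \cite{FP}, and for spacetimes by Bernal and S\'anchez \cite{BeSa} and by Chru\'sciel, Grant and Minguzzi \cite{CGM}. Closed cone fields cover both situations. In that setting, Bernard and Suhr \cite{BS2} proved that a causal function is a uniform limit of smooth Lyapunov functions as soon as its set of neutral values has empty interior. Their condition is not necessary.

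We give here a condition which is both necessary and sufficient, and which only has to be checked on a part of the stably recurrent set. The main tool is a way to insert a Lyapunov function between two semicontinuous monotone functions. It also handles errors which tend to zero at infinity, and it removes a smoothness hypothesis from the main results of the later paper \cite{BS3}.

Throughout, $M$ is a connected manifold with a complete Riemannian metric. We use the language of \cite{BS1,BS2}.

\begin{defn}
A closed cone field is a set $\mC\subset TM$ whose union with the zero section is closed, and each of whose fibers $\mC(x)$ is either empty, or a convex cone lying in an open half-space, or the whole of $T_xM$. In the last case $x$ is called singular.
\end{defn}

The singular points form a closed set, and so does the {\it domain} $\mD=\{x:\mC(x)\neq\emptyset\}$. A locally Lipschitz curve is {\it causal} if its velocity is almost everywhere either zero or in $\mC$. We write $y\in\mJ^+(x)$, or $x\in \mJ^-(y)$, when a causal curve, possibly constant, goes from $x$ to $y$.

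A {\it causal function} is a continuous function $f$ which is nondecreasing along causal curves. Its set $\neut(f)$ of {\it neutral points} consists of the singular points and of the points $x$ such that $f(y)=f(x)$ for some $y\in\mJ^+(x)-\{x\}$. The numbers outside $f(\neut(f))$ are the {\it strict values} of $f$, and $f$ is {\it special} when they are dense in $\Rm$.

A {\it Lyapunov function} is a smooth function $\tau$ such that, at every point $x$, the form $d\tau_x$ is either zero or positive on $\mC(x)$. Such functions are causal, and $\gL$ stands for the set of all of them. A smooth function is {\it temporal} if its differential is positive on all of $\mC$. The {\it stably recurrent set} $\mR$ is the closed set of points which are critical for every $\tau\in\gL$. It contains the singular points. The {\it stable relation} is the closed preorder
$$
x\preceq y\quad\Longleftrightarrow\quad \tau(x)\leq\tau(y)\ \text{ for all }\tau\in\gL .
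$$
We also write it $y\in\mF^+(x)$ or $x\in\mF^-(y)$, and we call $\mF^+(x)\cap\mF^-(x)$ the {\it stable class} of $x$. These objects have a geometric meaning, by \cite[Theorem 1]{BS1}: for $x\neq y$, the relation $x\preceq y$ holds exactly when every open cone field containing $\mC$ has a timelike curve from $x$ to $y$. Thus $\preceq$ is the Seifert relation of a spacetime, and the analog of Conley's chain relation for a flow.

\begin{defn}
A function $f$ is monotone on $Q\subset M$ if $f(x)\leq f(y)$ for all $x,y\in Q$ with $x\preceq y$. It is monotone if this holds with $Q=M$.

A Lyapunov function $\tau$ is sharp if it has no critical point in $\mD-\mR$, and if $\tau(x)<\tau(y)$ whenever $x\preceq y$ and $y\not\preceq x$.
\end{defn}

As in \cite{BS1,BS3}, critical points outside of $\mD$ are allowed. They cannot always be avoided, as the empty cone field on a compact manifold shows. Our three theorems rely on the following results of \cite{BS1}.
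\begin{itemize}
\item[(F1)] There is a sharp Lyapunov function \cite[Theorem 2]{BS1}. We fix one, $\tau_0$, with values in $]0,1[$. It is temporal if $\mR$ is empty.
\item[(F2)] Call a temporal function $\tau$ {\it completely uniform} if $d\tau\cdot\xi\geq|\xi|_h$ on $\mC$ for some complete Riemannian metric $h$. Call $\mC$ {\it hyperbolic} if it has no singular point, no nonconstant closed causal curve, and if $\mJ^+(K)\cap\mJ^-(K')$ is compact for all compact $K,K'$. Then $\mC$ is hyperbolic if and only if it has a completely uniform temporal function, and in that case $\mJ^+=\mF^+$ \cite[Theorem 3]{BS1}.
\item[(F3)] Locally uniform limits of $1$-Lipschitz causal curves are causal \cite[Section 2.3]{BS1}.
\end{itemize}

Here is the main result. Its proof occupies Section \ref{sec-unif}.

\begin{thm}\label{thm-unif}
For a continuous function $f:M\to\Rm$, the following are equivalent.
\begin{itemize}
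\item[(a)] For each $\epsilon>0$ there is a sharp Lyapunov function $\tau$ with $|\tau-f|<\epsilon$ on $M$.
\item[(b)] $f$ is a pointwise limit of Lyapunov functions.
\item[(c)] $f$ is monotone.
\item[(d)] $f$ is causal, and $\mR\cap\neut(f)$ is covered by countably many closed sets $Q_n$ such that, for each $n$, either $f$ is monotone on $Q_n$ or $f(Q_n)$ has empty interior.
\end{itemize}
\end{thm}

On a compact manifold, the density of $\gL$ among continuous monotone functions is a statement of Stone--Weierstrass type, compare Besnard \cite{Bes} and Minguzzi \cite{Mi4}. What is new, as far as we know, is the uniformity on noncompact manifolds, and the sufficiency of (d) even on compact ones.

\begin{cor}\label{cor-N}
Let $f$ be causal and $N=\mR\cap\neut(f)$. Then $f$ is a uniform limit of Lyapunov functions if and only if it is monotone on $N$. This is always the case when $f(N)$ has empty interior.
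\end{cor}

\begin{proof}
In view of (c) and (d), we only have to see that $N$ is $\sigma$-compact. By (F3) and Ascoli's theorem, the $1$-Lipschitz causal curves from $[0,n]$ to a given compact set form a compact family. Hence $\{(x,y):y\in\mJ^+(x)\}$ is $\sigma$-compact, and so is its intersection with $\{x\neq y,\ f(x)=f(y)\}$. We project on the first factor, add the singular points, and intersect with $\mR$.
\end{proof}

The last sentence of the corollary contains \cite[Theorem 1]{BS2}, whose hypothesis is that the larger set $f(\neut(f))$ has empty interior. The next example, of a kind familiar in Conley theory, shows that no condition bearing only on the sets of neutral points and of neutral values can characterize approximability.

\begin{exmp}
Let $k\geq 0$ be a smooth function on $\Rm$ whose zero set is the triadic Cantor set $\Gamma$, and let $c:\Rm\to[0,1]$ be the Cantor function. Consider on $\Sm^1\times\Rm$ the half-lines directed by $\partial_\theta+k(x)\partial_x$. Both $c(x)$ and $1-c(x)$ are causal, with all points neutral and with $[0,1]$ as set of neutral values. The first is a uniform limit of Lyapunov functions, and the second is not.
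\end{exmp}

\begin{proof}
Both functions are constant on orbits. The Lyapunov function $\int_0^xk$ is strictly increasing in $x$, so every nondecreasing function of $x$ is monotone. Now let $\tau\in\gL$ and $\psi(x)=\tau(0,x)$. The function $\tau$ is constant, hence critical, on each periodic orbit $\Sm^1\times\{x\}$, $x\in\Gamma$. So $\psi'=0$ on $\Gamma$. Over a bounded gap $]a,b[$ of $\Gamma$, the orbits spiral from the circle at height $a$ to the circle at height $b$, so $\psi(a)\leq\psi(b)$. Integrating $\psi'$ gives $\psi(0)\leq\psi(1)$. Thus $(0,0)\preceq(0,1)$, and $1-c(x)$ is not monotone.
\end{proof}

Let $\mK^+(x)\subset\mF^+(x)$ be the set of points $y$ such that $f(x)\leq f(y)$ for every causal $f$, and define $\mK^-$ symmetrically. The equality $\mK=\mF$ is known to hold when $\mR$ is empty, see \cite{Mi1,Mi3,BS2}. In general, it can be tested locally on $\mR$.

\begin{cor}
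The following properties are equivalent:
\begin{itemize}
\item Every causal function is a uniform limit of Lyapunov functions.
\item $\mK=\mF$.
\item Each point of $\mR$ has a neighborhood $V$ such that $\mK$ and $\mF$ induce the same relation on $V\cap\mR$.
\end{itemize}
They hold if $\mR$ is covered by countably many classes $\mK^+(x)\cap\mK^-(x)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm-unif}, the first two properties both say that all causal functions are monotone. They imply the third. Under the third property, or under the final hypothesis, $\mR$ is covered by countably many closed sets on each of which all causal functions are monotone. All causal functions then satisfy (d).
\end{proof}

We turn to the Whitney topology. We say that $f$ is a {\it fine limit} of a class of functions if, for each continuous $\epsilon:M\to\,]0,\infty[$, the class contains some $\tau$ with $|\tau-f|<\epsilon$. There is a new obstruction, which is present even for special functions.

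\begin{exmp}
On $\Rm^2$ with the half-lines directed by $\partial_t$, the causal function $f(t,x)=|x|+x^2\arctan t$ has $0$ as its only neutral value. If $\tau$ is causal and $\tau-f$ tends to zero at infinity, letting $t\to\pm\infty$ gives $\big|\tau(0,x)-|x|\big|\leq\pi x^2/2$. So $\tau$ is not differentiable.
\end{exmp}

We call $x$ a {\it rigid point} of $f$ if neither of the two sets $\mF^\pm(x)\cap\{f=f(x)\}$ is compact. A {\it future ray} is a causal curve $[0,\infty[\,\to M$ with no limit at infinity, and {\it past rays} are defined symmetrically. A {\it complete} causal curve is a past ray followed by a future ray. The next theorem is proved in Section \ref{sec-fine}.

\begin{thm}\label{thm-fine}
Let $f:M\to\Rm$ be continuous.
\begin{itemize}
\item[(a)] If $f$ is monotone and has no rigid point, then it is a fine limit of sharp Lyapunov functions. The converse is true if all stable classes are compact.
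\item[(b)] If $\mR$ is empty, then $f$ is a fine limit of temporal functions if and only if it is causal and none of its level sets contains a complete causal curve.
\end{itemize}
\end{thm}

In particular every time function, that is every causal function without neutral points, is a fine limit of temporal functions. (Its existence implies that $\mR$ is empty, see \cite{BS2}.) We do not describe the fine closure when some stable class is noncompact.

Finally, we say that a causal function is {\it Cauchy} if it is unbounded on each future ray and on each past ray. A hyperbolic cone field is {\it globally hyperbolic}, in the sense of \cite{BS3}, if all its inextensible causal curves are complete. For such cone fields our definition is the usual one. We prove in Section \ref{sec-cauchy}:

\begin{thm}\label{thm-cauchy}
Let $\mC$ be hyperbolic, with arbitrary domain. The uniform limits of completely uniform temporal functions are exactly the Cauchy causal functions. If $f$ is Cauchy and temporal, the approximations can be taken equal to $f$ on $f^{-1}(\Zm)$.
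\end{thm}

The density statement is \cite[Theorem 3]{BS3} when $\mC$ is globally hyperbolic and $\mD$ is a submanifold with boundary. The same assumption on $\mD$ is made in \cite[Theorem 2]{BS3}, and the authors leave open whether it is needed. It is not, as the next corollary shows. Following them, call $H$ {\it spatial} if it is, near $\mD$, a smooth hypersurface whose tangent spaces miss $\mC$, if $\bar H\cap\mD=H\cap\mD$, and if each inextensible causal curve meets $H$ exactly once.

\begin{cor}
Let $\mC$ be globally hyperbolic, with arbitrary domain, and let $H_0,H_1$ be spatial subsets with $H_1\cap\mJ^-(H_0)=\emptyset$. Some completely uniform temporal function equals $0$ on $H_0$ and $1$ on $H_1$.
\end{cor}

\begin{proof}
By \cite[Proposition 3.4]{BS3}, which makes no assumption on $\mD$, there is a Cauchy temporal function with these values. Apply Theorem \ref{thm-cauchy} to it.
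\end{proof}

\section{Proof of Theorem \ref{thm-unif}}\label{sec-unif}

The theorem follows from three propositions. The first is a counterpart, for Lyapunov functions, of the insertion theorems of Dowker, Kat\v etov and Tong \cite{Do,Ka,To}.

\begin{prop}\label{prop-ins}
Let $u,v:M\to\Rm$ be monotone, with $u$ upper semicontinuous, $v$ lower semicontinuous, and $u<v$. Then there is a sharp Lyapunov function $\tau$ such that $u<\tau<v$.
\end{prop}

\begin{prop}\label{prop-baire}
A bounded function which satisfies (d) is a uniform limit of special causal functions.
\end{prop}

\begin{prop}\label{prop-special}
Special causal functions are monotone.
\end{prop}

The last one is a consequence of \cite[Theorem 1]{BS2}. We include a short direct proof, so that this theorem is recovered and not used.

\begin{proof}[Proof of Theorem \ref{thm-unif} from the three propositions]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. Proposition \ref{prop-ins} with $u=f-\epsilon$ and $v=f+\epsilon$ gives (c)$\Rightarrow$(a). Since $\mJ^+\subset\mF^+$, (c) implies (d) with the single set $Q=M$. If $f$ satisfies (d), so does $\arctan\circ f$. This function is then a limit of monotone functions by Propositions \ref{prop-baire} and \ref{prop-special}, hence $f$ is monotone.
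\end{proof}

We shall constantly use two properties of Lyapunov functions. First, their definition is local. Second, if $\tau_1,\dots,\tau_k$ are Lyapunov and if $\Phi$ is smooth, with nonnegative partial derivatives on the image of $(\tau_1,\dots,\tau_k)$, then $\Phi(\tau_1,\dots,\tau_k)$ is Lyapunov. Indeed, its differential at $x$ is a sum of forms each of which is zero or positive on $\mC(x)$. In particular, the set $\gL_1$ of Lyapunov functions with values in $[0,1]$ is stable under the operations
$$
\alpha\beta\qquad\text{and}\qquad \alpha\vee\beta:=1-(1-\alpha)(1-\beta).
$$
Note also that replacing $\mC$ by $-\mC$ replaces $\gL$ by $-\gL$ and reverses $\preceq$. Each statement thus has a time reversed version.

\begin{lem}\label{lem-compact}
Let $P,Q$ be compact sets such that $p\not\preceq q$ for all $p\in P$, $q\in Q$. Then some $\theta\in\gL_1$ equals $1$ near $P$ and $0$ near $Q$.
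\end{lem}

\begin{proof}
For each pair $(p,q)$ there is $\tau\in\gL$ with $\tau(p)>\tau(q)$. Composing it with a smooth nondecreasing function, we get $\theta_{pq}\in\gL_1$ equal to $1$ near $p$ and to $0$ near $q$. For fixed $p$, a finite product $\theta_p$ of these functions equals $1$ near $p$ and $0$ near $Q$. Take $\theta=\theta_{p_1}\vee\dots\vee\theta_{p_k}$ for suitable points $p_i$. If $P$ or $Q$ is empty, take a constant.
\end{proof}

We call $B$ a {\it past set} if $\mF^-(B)\subset B$, and define {\it future sets} symmetrically. The next lemma is proved by exhaustion, as is Minguzzi's separation theorem for continuous monotone functions \cite{Mi2}. To retain smoothness, we make the sequence locally stationary.

\begin{lem}\label{lem-closed}
If $B$ is a closed past set and $x\notin B$, then some $\beta\in\gL_1$ equals $0$ on $B$ and $1$ near $x$. If $A$ is a closed future set and $x\notin A$, then some $\alpha\in\gL_1$ equals $1$ on $A$ and $0$ near $x$.
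\end{lem}

\begin{proof}
By time reversal, it is enough to treat $B$. Let $K_0\subset K_1\subset\cdots$ be compact neighborhoods of $x$ whose interiors cover $M$. Lemma \ref{lem-compact} gives $\beta_0\in\gL_1$ equal to $1$ near $x$ and to $0$ near $B\cap K_0$.

Suppose that $\beta_n\in\gL_1$ vanishes near $B\cap K_n$. The compact set $P=K_n\cap\operatorname{supp}\beta_n$ is then disjoint from the past set $B$. So Lemma \ref{lem-compact} gives $\theta\in\gL_1$ equal to $1$ on $P$ and to $0$ near $B\cap K_{n+1}$. The function $\beta_{n+1}=\theta\beta_n$ vanishes near $B\cap K_{n+1}$, and it coincides with $\beta_n$ on $K_n$. The limit $\beta$ equals $\beta_n$ on $K_n$ for each $n$, hence has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ins}]
Put $I(y)=\,]u(y),v(y)[$. We first build an operation on $\gL$ which forces the value into $I(y)$ for $y$ near a given point $x$, and which nowhere destroys this property.

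Choose numbers $u(x)<a<b<c<v(x)$. The closed future set $A=\{u\geq a\}$ and the closed past set $B=\{v\leq c\}$ do not contain $x$. Let $\alpha,\beta$ be given by Lemma \ref{lem-closed}, and let $V_x$ be an open neighborhood of $x$ on which $\alpha=0$ and $\beta=1$. It is disjoint from $A\cup B$. Choose smooth nondecreasing functions $m,n:\Rm\to\Rm$ such that
\begin{gather*}
m(t)\geq\max(t,b)\ \text{ for all }t,\qquad m(t)=t\ \text{ for }t\geq c,\\
n(t)\leq t\ \text{ for all }t,\qquad n(t)=t\ \text{ for }t\leq a,\qquad n(t)=n(b)\ \text{ for }t\geq b.
\end{gather*}
For $y\in M$ define maps of $\Rm$ by
$$
U_y(t)=(1-\beta(y))t+\beta(y)m(t),\qquad D_y(t)=\alpha(y)t+(1-\alpha(y))n(t),
$$
and set $T^x_y=D_y\circ U_y$. These maps have three properties.
\begin{enumerate}
\item If $\tau\in\gL$, then $y\mapsto T^x_y(\tau(y))$ belongs to $\gL$. Indeed the two formulas have nonnegative derivatives in $t$, and their derivatives in $\beta$ and in $\alpha$ are $m(t)-t\geq0$ and $t-n(t)\geq0$.
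\item $T^x_y(I(y))\subset I(y)$ for every $y\in M$. Indeed, if $U_y(t)\neq t$, then $y\notin B$ and $t<c$, so that $t\leq U_y(t)\leq c<v(y)$. If $D_y(t)\neq t$, then $y\notin A$ and $t>a$, so that $t\geq D_y(t)\geq a>u(y)$.
\item For $y\in V_x$, the map $T^x_y=n\circ m$ is constant, with value $n(b)\in[a,b]\subset I(y)$.
\end{enumerate}
Cover $M$ by a sequence of sets $V_{x_k}$, and consider the Lyapunov functions
$$
\sigma_j(y)=T^{x_1}_y\circ T^{x_2}_y\circ\dots\circ T^{x_j}_y(0).
$$
Each new map is applied first. Hence, for $y\in V_{x_k}$ and $j\geq k$, the number $\sigma_j(y)$ does not depend on $j$ by the third property, and it lies in $I(y)$ by the second and third. The sequence is locally stationary, and its limit is a Lyapunov function $\tau_1$ with $u<\tau_1<v$.

The same construction applied to the pair $\tau_1<v$ gives $\tau_2\in\gL$ with $\tau_1<\tau_2<v$. Then
$$
\tau=(1-\tau_0)\tau_1+\tau_0\tau_2
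$$
is a Lyapunov function strictly between $u$ and $v$. We have $d\tau\cdot\xi\geq(\tau_2-\tau_1)\,d\tau_0\cdot\xi$ for $\xi\in\mC$, and
$$
\tau(y)-\tau(x)\geq(\tau_2(x)-\tau_1(x))(\tau_0(y)-\tau_0(x))\qquad\text{for }x\preceq y.
$$
Since $\tau_0$ is sharp, so is $\tau$.
\end{proof}

Up to the construction of $\tau_1$, we have used only locality and composition with smooth functions which are nondecreasing in each variable on a product of intervals. The argument therefore applies equally to the class of smooth causal functions and to the preorder it defines. In particular, a continuous pointwise limit of smooth causal functions is a uniform limit of such functions.

\begin{proof}[Proof of Proposition \ref{prop-baire}]
Let $f$ be bounded and satisfy (d). The alternative in (d) passes to subsets, so we may assume that the $Q_n$ are compact subsets of $\mR$. Consider the closed relation
$$
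E=\{(x,y):x\preceq y\text{ and }f(x)\leq f(y)\},
$$
and the set $\gX$ of bounded continuous functions $h$ such that $h(x)\leq h(y)$ for all $(x,y)\in E$. It is complete for the uniform distance, its elements are causal, and it contains $f$ and all bounded Lyapunov functions. It is stable under sums, maxima, minima, and composition with continuous nondecreasing functions. We show that a generic element of $\gX$ is special.

We claim that, for each $Q=Q_n$, the functions which take finitely many values on $Q$ are dense in $\gX$. Fix $h\in\gX$ and $\delta>0$. Let $p,q\in Q$ satisfy $h(p)>h(q)$. There is then $g\in\gX$ such that $g(p)>g(q)$ and $g(Q)$ has empty interior:
\begin{itemize}
\item If $p\not\preceq q$, take a bounded Lyapunov function with $g(p)>g(q)$. It is critical on $Q\subset\mR$, and Sard's theorem applies.
\item If $p\preceq q$, then $f(p)>f(q)$ because $(p,q)\notin E$. So $f$ is not monotone on $Q$, and we can take $g=f$.
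\end{itemize}
The compact set $g(Q)$ misses a subinterval of $]g(q),g(p)[$. Composing $g$ with a continuous nondecreasing function which varies only in this subinterval, we get $g_{pq}\in\gX$ which agrees with $h$ at $p$ and $q$ and takes finitely many values on $Q$. Such a function exists for all pairs in $Q$: exchange the points if $h(p)<h(q)$, and take a constant if $h(p)=h(q)$.

We conclude with the lattice argument of Kakutani and Stone. For fixed $p$, the minimum $g_p$ of finitely many $g_{pq}$ satisfies $g_p<h+\delta$ on $Q$, and $g_p(p)=h(p)$. The maximum $g'$ of finitely many $g_p$ then satisfies $|g'-h|<\delta$ on $Q$. The function $\max(h-\delta,\min(g',h+\delta))$ belongs to $\gX$, is within $\delta$ of $h$ on $M$, and equals $g'$ on $Q$. This proves the claim. Since we can add small constants, the open sets
$$
O_{n,a}=\{h\in\gX:a\notin h(Q_n)\},\qquad a\in\mathbb{Q},
$$
are dense in $\gX$.

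Next, the set $G$ of pairs $(x,y)\in E$ with $(f+\tau_0)(x)<(f+\tau_0)(y)$ is locally closed, hence a countable union of compact sets $G_j$. The sets
$$
O'_j=\{h\in\gX:h(x)<h(y)\text{ for all }(x,y)\in G_j\}
$$
are open. They are dense because they contain $h+\delta(f+\tau_0)$ for all $h\in\gX$ and $\delta>0$.

By Baire's theorem, $f$ is a uniform limit of functions $h$ lying in all the sets $O_{n,a}$ and $O'_j$. Let $x$ be a neutral point of such an $h$. We check that $x\in\mR\cap\neut(f)$. This is clear if $x$ is singular. Otherwise $h(y)=h(x)$ for some $y\in\mJ^+(x)-\{x\}$. The pair $(x,y)$ is in $E-G$, so $f(y)=f(x)$ and $\tau_0(y)=\tau_0(x)$. The first equality gives $x\in\neut(f)$. By the second, $\tau_0$ is constant on a causal curve $\gamma$ from $x$ to $y$, which we parametrize by arclength. For almost every $t$, the point $\gamma(t)$ is then in $\mD$ and critical for $\tau_0$, hence in $\mR$. As $\mR$ is closed, $x\in\mR$.

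Thus $\neut(h)\subset\bigcup_n Q_n$, and every rational number is a strict value of $h$.
\end{proof}

The last proposition requires a local notation. For a bounded open set $V$, let $\mC_V$ be the closed cone field equal to $\mC$ over $\bar V$ and empty elsewhere, and let $\preceq_V$ be its stable relation. Since the elements of $\gL$ are Lyapunov for $\mC_V$, the relation $x\preceq_Vy$ implies $x\preceq y$. We say that $V$ is {\it simple} if $\mC_V$ has a temporal function. By compactness a multiple of that function is completely uniform for $\mC_V$, so (F2) gives
\begin{equation}\label{eq-simple}
V\text{ simple and }x\preceq_Vy\quad\Longrightarrow\quad y\in\mJ^+(x).
\end{equation}
At a nonsingular point $z$, some smooth function has a differential which is positive on $\mC(z)$. This persists nearby because $\mC$ is closed, so all small open neighborhoods of $z$ are simple. If $\mR$ is empty, all bounded open sets are simple.

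\begin{proof}[Proof of Proposition \ref{prop-special}]
Let $f$ be special and $f(y)<f(x)$. We must show that $x\not\preceq y$. Choose a strict value $a\in\,]f(y),f(x)[$. As in \cite{BS2}, we work near each point of the level $\Sigma=\{f=a\}$.

A point $z\in\Sigma$ is not singular, so it has a simple neighborhood $V_z$ of diameter at most $1$ which does not contain $y$. Since $z$ is not neutral, $\mJ^+(z)$ misses the compact set $Q_z=\partial V_z\cap\{f\leq a\}$. By \eqref{eq-simple} and Lemma \ref{lem-compact}, the cone field $\mC_{V_z}$ has a Lyapunov function with values in $[0,1]$, equal to $1$ near $z$ and to $0$ near $Q_z$. Let $\theta_z$ be equal to this function on $V_z$ and to $0$ elsewhere. Near each point of $\{f\leq a\}$, the function $\theta_z$ is smooth and Lyapunov for $\mC$.

Write $\Sigma$ as a locally finite union of compact sets, and cover each of them by finitely many of the interiors of the sets $\{\theta_z=1\}$, with $z$ in that compact set. This gives points $z_i$ such that the family $V_{z_i}$ is locally finite. Set
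$$
\theta=1-\prod_i(1-\theta_{z_i})\ \text{ on }\{f\leq a\},\qquad\theta=1\ \text{ on }\{f>a\}.
$$
This function equals $1$ near $\Sigma$, so it belongs to $\gL$. It satisfies $\theta(x)=1$ and $\theta(y)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-fine}}\label{sec-fine}

We need to know that the stable relation cannot jump over a compact boundary.

\begin{lem}\label{lem-exit}
Let $V$ be a bounded open set, and let $x\in V$ and $y\notin V$ satisfy $x\preceq y$. There is $w\in\partial V$ with $x\preceq_Vw\preceq y$. In particular $x\preceq w$, and $w\in\mJ^+(x)$ if $V$ is simple.
\end{lem}

\begin{proof}
Let $P$ be the compact set $\{w\in\partial V:x\preceq_Vw\}$, and suppose that no $w\in P$ satisfies $w\preceq y$. Lemma \ref{lem-compact} gives $\beta\in\gL_1$ with $\beta(y)=0$ and $\beta=1$ on an open set $W\supset P$. The same lemma gives a Lyapunov function $\alpha:M\to[0,1]$ of $\mC_V$ with $\alpha(x)=1$ and $\alpha=0$ near $\partial V-W$. Then $\alpha\vee\beta=\beta$ near $\partial V$. The function equal to $\alpha\vee\beta$ on $V$ and to $\beta$ elsewhere is therefore in $\gL$. It takes the value $1$ at $x$ and $0$ at $y$, which contradicts $x\preceq y$.
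\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fine} (a)]
Let $f$ be monotone without rigid points, and let $\epsilon$ be continuous and positive. Consider a point $x$ such that $\mF^+(x)\cap\{f=a\}$ is compact, where $a=f(x)$. We construct a lower semicontinuous monotone function $v_x$ with
$$
f\leq v_x\leq f+\epsilon,\qquad v_x(x)>f(x).
$$
Let $V$ be a bounded open set containing $\mF^+(x)\cap\{f=a\}$. On the compact set $\mF^+(x)\cap\partial V$ we have $f>a$. Choose $\delta>0$ such that $f>a+\delta$ on this set and $2\delta<\epsilon$ on $\bar V$. The set
$$
B=\{f\leq a-\delta\}\ \cup\ \big(\{f\leq a+\delta\}-V\big)\ \cup\ \mF^-\big(\partial V\cap\{f\leq a+\delta\}\big)
$$
does not contain $x$. It is closed, because $\mF^-$ of a compact set is closed. It is also a past set. This is clear for the first and third pieces. If $z\preceq y$ with $y$ in the second piece, then $z$ is in the second piece when $z\notin V$, and in the third when $z\in V$, by Lemma \ref{lem-exit}.

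Set $v_x=f$ on $B$ and $v_x=\max(f,a+\delta)$ on the open future set $M-B$. This function is monotone and lower semicontinuous, and $v_x(x)=a+\delta$. It differs from $f$ only at points of $V$ where $|f-a|<\delta$, and there $v_x-f<2\delta<\epsilon$.

Let $v$ be the supremum of $f$ and of all the functions $v_x$. It is monotone and lower semicontinuous, $f\leq v\leq f+\epsilon$, and $v(x)>f(x)$ whenever $\mF^+(x)\cap\{f=f(x)\}$ is compact. By time reversal, there is a monotone upper semicontinuous $u$ with $f-\epsilon\leq u\leq f$, such that $u(x)<f(x)$ whenever $\mF^-(x)\cap\{f=f(x)\}$ is compact. As there is no rigid point, $u<v$ everywhere. Proposition \ref{prop-ins} provides the approximation.

Conversely, assume that the stable classes are compact, and let $f$ be a fine limit of sharp Lyapunov functions. It is monotone. Suppose that $x$ is rigid, and take sequences $x_n\preceq x\preceq y_n$ going to infinity in the level of $x$. Choose a sharp $\tau$ such that $\tau-f$ tends to zero at infinity. From $\tau(x_n)\leq\tau(x)\leq\tau(y_n)$ we get $\tau(x)=f(x)=\lim\tau(y_n)$. Let $V$ be a bounded open set containing the stable class of $x$. For large $n$, Lemma \ref{lem-exit} gives $w_n\in\partial V$ with $x\preceq w_n\preceq y_n$. A limit point $w\in\partial V$ satisfies $x\preceq w$ and $\tau(w)=\tau(x)$. By sharpness $w$ is in the stable class of $x$, a contradiction.
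\end{proof}

The next lemma, which also serves in Section \ref{sec-cauchy}, turns noncompactness into rays.

\begin{lem}\label{lem-ray}
Assume that $\mR$ is empty. Let $f$ be causal, $K$ compact, and $c\in\Rm$. If $\mF^+(K)\cap\{f\leq c\}$ is not compact, then $\{f\leq c\}$ contains a future ray starting in $K$.
\end{lem}

\begin{proof}
The set is closed, hence unbounded. So there are $x_n\in K$ and $y_n\succeq x_n$ with $f(y_n)\leq c$ and $d(x_n,y_n)\geq n$. Lemma \ref{lem-exit}, applied to the open ball of radius $n$ about $x_n$, gives a causal curve $\gamma_n$ of length at least $n$ from $x_n$ to a point $w_n\preceq y_n$. By Theorem \ref{thm-unif}, $f$ is monotone, so $f\leq c$ on $\gamma_n$. Parametrize these curves by arclength. By (F3), a subsequence converges locally uniformly to a causal curve $\gamma:[0,\infty[\,\to\{f\leq c\}$ starting in $K$.

Suppose that $\gamma$ has a limit. Its image then has a compact neighborhood, over which $d\tau_0\cdot\xi\geq\mu|\xi|$ on $\mC$ for some $\mu>0$. For each $t$, the arc $\gamma_n([0,t])$ eventually lies in this neighborhood. Hence $\tau_0(\gamma(t))\geq\tau_0(\gamma(0))+\mu t$ for all $t$, which is absurd.
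\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fine} (b)]
Since $\mR$ is empty, causal functions are monotone, and sharp functions are temporal. If $x\preceq y$ and $x\neq y$, Lemma \ref{lem-exit} gives $w\in\mJ^+(x)-\{x\}$ with $w\preceq y$, so $\tau(x)<\tau(y)$ for each temporal $\tau$. Hence temporal functions are sharp, and the stable classes are points. By (a), it remains to see that a causal $f$ has a rigid point exactly when it is constant on a complete causal curve.

If $x$ is rigid, Lemma \ref{lem-ray} and its time reversal, with $K=\{x\}$ and $c=f(x)$, give such a curve through $x$. Conversely, a ray is unbounded: otherwise an inequality $d\tau_0\cdot\xi\geq\mu|\xi|$ would hold along it, so it would have finite length and hence a limit. Every point of a complete causal curve on which $f$ is constant is thus rigid.
\end{proof}

\section{Proof of Theorem \ref{thm-cauchy}}\label{sec-cauchy}

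A ray has infinite length for each complete metric. So completely uniform temporal functions are Cauchy, and so are their uniform limits.

Conversely, let $f$ be a Cauchy causal function. By (F2), $\mJ^+=\mF^+$ and there is a temporal function. As $\mR\subset\mD$ (bump functions supported outside of $\mD$ are Lyapunov), the set $\mR$ is empty. The plan is to approximate $f$ by the average of two temporal functions whose difference is proper.

Call two points {\it adjacent} if they are comparable for $\preceq$ and if the values of $f$ at these points differ by at most $1$. By Lemma \ref{lem-ray} and its time reversal, the set of points adjacent to some point of a given compact set is bounded.

\begin{lem}\label{lem-rho}
There is a continuous proper function $\rho:M\to[0,\infty[$ such that $|\rho(y)-\rho(x)|\leq1+f(y)-f(x)$ whenever $x\preceq y$.
\end{lem}

\begin{proof}
Choose compact sets $K_n$, $n\geq0$, covering $M$, such that the interior of $K_{n+1}$ contains $K_n$ and all points adjacent to a point of $K_n$. Let $\chi_n:M\to[0,1]$ be continuous, equal to $0$ on $K_n$ and to $1$ outside $K_{n+1}$, and let $\rho=\frac12\sum_n\chi_n$. Then $\rho\leq n/2$ on $K_n$ and $\rho\geq n/2$ outside $K_n$. So $\rho$ is proper, and its values at adjacent points differ by at most $1$. If $x\preceq y$, there is a causal curve from $x$ to $y$, and it can be cut into at most $1+f(y)-f(x)$ arcs with adjacent endpoints.
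\end{proof}

\begin{proof}[Proof of the first statement]
Fix $\delta\in\,]0,1/2]$, and let $g$ be one of the two functions $f\pm\delta\rho$. For $x\preceq y$, Lemma \ref{lem-rho} gives
\begin{equation}\label{eq-almost}
g(x)-g(y)\leq\delta-(1-\delta)(f(y)-f(x)).
\end{equation}
The monotone functions
$$
u(y)=\sup_{x\preceq y}g(x),\qquad v(x)=\inf_{y\succeq x}g(y)
$$
thus satisfy $g\leq u\leq g+\delta$ and $g-\delta\leq v\leq g$.

The right side of \eqref{eq-almost} is nonpositive when $f(y)-f(x)\geq1$. Hence the supremum defining $u(y)$ can be restricted to the compact set of points $x\preceq y$ adjacent to $y$, where it is attained. If $y_n\to y$, the corresponding maximizers form a bounded sequence whose limit points satisfy $x\preceq y$. So $u$ is upper semicontinuous. In the same way $v$ is lower semicontinuous.

Applying Proposition \ref{prop-ins} to $u-2\delta<v+2\delta$, for both choices of sign, we get temporal functions $\tau_\pm$ with $|\tau_\pm-(f\pm\delta\rho)|<2\delta$. Set
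$$
\sigma=\frac{\tau_++\tau_-}{2},\qquad r=\frac{\tau_+-\tau_-}{2}.
$$
Then $|\sigma-f|<2\delta$, and $r$ is proper because $|r-\delta\rho|<2\delta$. The unit vectors of $\mC$ over a compact set form a compact set, so there is a smooth $\lambda>0$ on $M$ with $\lambda|\xi|^2\leq(d\tau_+\cdot\xi)(d\tau_-\cdot\xi)$ on $\mC$. The Riemannian metric
$$
|\xi|_h^2=(dr\cdot\xi)^2+\lambda|\xi|^2
$$
is complete, since it makes the proper function $r$ Lipschitz. For $\xi\in\mC$,
$$
|\xi|_h^2\leq(dr\cdot\xi)^2+(d\tau_+\cdot\xi)(d\tau_-\cdot\xi)=(d\sigma\cdot\xi)^2 .
$$
The temporal function $\sigma$ is therefore completely uniform.
\end{proof}

\begin{proof}[Proof of the second statement]
Let $f$ be Cauchy and temporal, and let $\epsilon\in\,]0,1[$. The first statement, applied to $(1-\epsilon)f$, gives a completely uniform temporal function $\sigma=(1-\epsilon)f+\eta$ with $\eta$ smooth and $|\eta|\leq\epsilon/16$. We add to it a staircase with very thin steps, shaped as in \cite[Proposition 3.1]{BS3}, which cancels $\eta$ on the integer levels.

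Choose a smooth function $\ell:M\to\,]0,1/4[$ such that
$$
|d\ell\cdot\xi|\leq\tfrac12\,df\cdot\xi,\qquad\ell\,|d\eta\cdot\xi|\leq\tfrac{\epsilon}{8}\,df\cdot\xi\qquad\text{for all }\xi\in\mC .
$$
These conditions hold once $\ell+|d\ell|$ lies below a suitable positive continuous function. So we can take $\ell=\sum c_j\psi_j$, where $\psi_j$ is a locally finite partition of unity with compact supports and the $c_j>0$ are small.

Let $\phi$ be a smooth odd nondecreasing function with $\phi(s)=s$ on $[-1/2,1/2]$ and $\phi=1$ on $[1,\infty[$. Let $\chi:\Rm\to[0,1]$ be smooth and supported in $[-1/2,1/2]$, with $\chi(0)=1$ and $|\chi'|\leq4$. On $\{|f-k|\leq1/2\}$, $k\in\Zm$, set
$$
s=\frac{f-k}{\ell},\qquad\omega=\epsilon k+\frac\epsilon2\,\phi(s)-\chi(s)\,\eta .
$$
Near $\{f=k+1/2\}$ the formulas for $k$ and $k+1$ give the same constant, so $\omega$ is smooth on $M$. For $\xi\in\mC$,
$$
d\omega\cdot\xi=\Big(\frac\epsilon2\,\phi'(s)-\chi'(s)\,\eta\Big)\,ds\cdot\xi-\chi(s)\,d\eta\cdot\xi .
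$$
This vanishes where $|s|\geq1$. Where $|s|\leq1$, we have
$$
ds\cdot\xi=\frac{df\cdot\xi-s\,d\ell\cdot\xi}{\ell}\geq\frac{df\cdot\xi}{2\ell}.
$$
So $d\omega\cdot\xi\geq0$ where $1/2\leq|s|\leq1$. Where $|s|\leq1/2$, we get
$$
d\omega\cdot\xi\geq\frac\epsilon4\,\frac{df\cdot\xi}{2\ell}-|d\eta\cdot\xi|\geq0 .
$$
Hence $\tau=\sigma+\omega$ is a completely uniform temporal function. Finally, on $\{|f-k|\leq1/2\}$,
$$
\tau-f=(1-\chi(s))\,\eta+\epsilon\big(\phi(s)/2-(f-k)\big).
$$
This is zero where $f=k$. The numbers $\phi(s)/2$ and $f-k$ have the same sign and modulus at most $1/2$, so $|\tau-f|\leq\epsilon/16+\epsilon/2<\epsilon$.
\end{proof}

\end{document}
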